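\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\UTV}{\mathrm{UTV}}
\newcommand{\DTV}{\mathrm{DTV}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The central limit theorem for the truncated variation]{A short proof of the central limit theorem for the truncated variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\L{}ochowski and Mi\l{}o\'s proved a functional central limit theorem for the truncated variation $\TV^c$ of a diffusion $X$, and for its upward and downward versions, as $c\searrow0$. We give a short, self-contained proof. Reflecting $X$ in an interval of length $c$ and rescaling gives a process $U$ with values in $[-1;1]$. By It\^o's formula, $\TV^c-\qv X/c$ differs from $\int U\dd X$ by at most $2c$. The same formula shows that $U$ averages to $0$ and $U^2$ to $1/3$, and this identifies the limit.

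The argument applies to every continuous semimartingale whose drift is absolutely continuous with respect to its quadratic variation. It also gives the law of large numbers, and the correction term needed when the diffusion coefficient has zeros.
\end{abstract}

\keywords{Truncated variation, diffusions, semimartingales, Skorokhod problem, stable convergence.}

\maketitle

\section{Introduction and results}

Fix $T>0$ and put $\phi_c(x):=\max\{x-c,0\}$ for $c>0$. The \emph{truncated variation} of a continuous function $f:[0;T]\to\R$, introduced in \cite{L08}, is
\[
\TV^c(f,t):=\sup_n\ \sup_{0\le t_0<\dots<t_n\le t}\ \sum_{i=1}^n\phi_c\big(|f(t_i)-f(t_{i-1})|\big).
\]
Counting only rises, or only falls, leads to the \emph{upward} and \emph{downward truncated variations}
\[
\UTV^c(f,t):=\sup_n\ \sup_{0\le t_1<s_1<\dots<t_n<s_n\le t}\ \sum_{i=1}^n\phi_c\big(f(s_i)-f(t_i)\big),
\qquad \DTV^c(f,t):=\UTV^c(-f,t).
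\]
These quantities are finite even when $f$ has infinite variation. Their behavior along paths of stochastic processes as $c\searrow0$ was determined by \L{}ochowski and Mi\l{}o\'s \cite{LM}. The main result there is a central limit theorem for diffusions, and our purpose is to prove it simply. The large time results of \cite{LM} are not considered here.

Throughout, $X=X_0+M+A$ is a continuous semimartingale on $[0;T]$, with respect to a filtration $(\F_t)$ satisfying the usual conditions. Here $M$ is a continuous local martingale, $A$ is continuous and of finite variation, and $M_0=A_0=0$.

\subsection{First order behavior}

The leading term is given by the quadratic variation.

\begin{thm}[{\cite[Theorem 1]{LM}}]\label{thm:LLN}
Almost surely, uniformly in $t\in[0;T]$, as $c\searrow0$,
\[
c\,\TV^c(X,t)\to\qv X_t,\qquad c\,\UTV^c(X,t)\to\qv X_t/2,\qquad c\,\DTV^c(X,t)\to\qv X_t/2 .
\]
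\end{thm}

\begin{rem}
We include this result because it follows from Lemma \ref{lem:rep} in a few lines. The argument is essentially the one by which \L{}ochowski \cite{L19} extended it to processes with jumps.
\end{rem}

\subsection{Second order behavior}

The fluctuations around the leading term form the three-dimensional process
\[
\Delta^c_t:=\left(\UTV^c(X,t)-\frac12\Big(\frac{\qv X_t}{c}+X_t-X_0\Big),\ \
\DTV^c(X,t)-\frac12\Big(\frac{\qv X_t}{c}-X_t+X_0\Big),\ \
\TV^c(X,t)-\frac{\qv X_t}{c}\right).
\]
Let $B$ be a standard Brownian motion independent of $\F_T$, and let $\tilde M_t:=12^{-1/2}B_{\qv X_t}$.

\begin{thm}\label{thm:CLT}
Suppose that, almost surely, the measure $\mathrm{d}A$ is absolutely continuous with respect to $\mathrm{d}\qv X$ on $[0;T]$. Then
\[
(X,\Delta^c)\to^d(X,\tilde M,\tilde M,2\tilde M),\quad\text{as }c\searrow0,
\]
weakly in $\mathcal C([0;T],\R)^4$. In particular, this holds for the solution of
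\begin{equation}\label{eq:sde}
\mathrm{d}X_t=\sigma(X_t)\dd W_t+\mu(X_t)\dd t,\qquad X_0=0,
\end{equation}
where $W$ is a Brownian motion, $\sigma,\mu$ are Lipschitz and $\sigma>0$.
\end{thm}

The last assertion is \cite[Theorem 5]{LM}. It is a special case of the first one, since for such a diffusion $\mathrm{d}A=(\mu/\sigma^2)(X)\dd\qv X$.

\begin{rem}
The proof in \cite{LM}, the only one for diffusions that we know of, enlarges the class of processes in stages. Brownian motion with drift is handled by a renewal decomposition, an Anscombe-type theorem and moments computed from explicit Laplace transforms. The case $\sigma=1$ follows by discretization and estimates in the Prokhorov metric. General $\sigma$ requires a time change, an approximation of densities on the Wiener space and a truncation of the coefficients.

None of these stages appears below. We treat all processes at once, using one pathwise comparison and one instance of It\^o's formula, followed by the theorems of Dambis--Dubins--Schwarz and Girsanov. The constant in the limit arises as $\frac12\int_{-1}^1u^2\dd u=\frac13$.
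\end{rem}

\begin{rem}
The ingredients have the following sources. The link between $\TV^c$ and the Skorokhod problem on an interval (our Lemma \ref{lem:path}) is known from \cite{L12,LG,Mi}. It was combined with integration by parts in \cite{L19} to obtain the first order result. Mi\l{}o\'s \cite{Mi} remarked that his description of the law of $\TV^c$ might give another proof of Theorem \ref{thm:CLT} for Brownian motion.

Closest in method is the work of Cai and Fukasawa \cite{CF} on hedging under small transaction costs. They apply It\^o's formula to a process reflected in a shrinking interval, both to turn the reflection term into a stochastic integral and to average functions of that process. They then invoke the stable limit theorem \cite[Theorem IX.7.3]{JS}. Lemmas \ref{lem:rep} and \ref{lem:avg} use the same device. Lemma \ref{lem:mart} is a limit theorem of the kind going back to Rootz\'en \cite{Ro}. What we add is the observation that this route gives the whole of Theorem \ref{thm:CLT}, together with short direct proofs of all its steps.
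\end{rem}

\subsection{Degenerate diffusions}

In \cite[Remark 9]{LM} the case of $\sigma$ with zeros is left open, and it is suggested that a correction involving local time may be needed. For Lipschitz coefficients the correction turns out to be an ordinary time integral.

\begin{thm}\label{thm:deg}
Let $X$ solve \eqref{eq:sde} with arbitrary Lipschitz $\sigma,\mu$, and put
\[
K_t:=\int_0^t|\mu(X_s)|\,1_{\{\sigma(X_s)=0\}}\dd s .
\]
Then $(X,\Delta^c)\to^d(X,\tilde M+K/2,\tilde M+K/2,2\tilde M+K)$ in $\mathcal C([0;T],\R)^4$, as $c\searrow0$.
\end{thm}

In particular, the assumption on $A$ in Theorem \ref{thm:CLT} cannot be omitted.

\medskip

Section \ref{sec:prop} expresses the three truncated variations through one stochastic integral. Section \ref{sec:CLT} finds the limit of this integral, which proves Theorem \ref{thm:CLT}. Theorems \ref{thm:LLN} and \ref{thm:deg} are derived in Sections \ref{sec:LLN} and \ref{sec:deg}, and they are not used in the proof of Theorem \ref{thm:CLT}.

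\section{The truncated variation as a stochastic integral}\label{sec:prop}

We first note that $\Delta^c$ is a random element of $\mathcal C([0;T],\R)^3$. Indeed, the suprema in the definitions may be taken over rational times. Moreover, if $f$ oscillates by $\epsilon\le c$ on $[s;t]$, then each truncated variation grows by at most $\epsilon$ between $s$ and $t$, as one sees by replacing every partition point $r$ with $r\wedge s$.

\subsection{The reflected path}

Let $f:[0;T]\to\R$ be continuous and $c>0$. Starting from $\tau_0:=0$, define for $\tau_k\le t\le\tau_{k+1}\wedge T$
\begin{equation}\label{eq:y}
y(t):=\begin{cases}\max_{[\tau_k;t]}f-c/2&\text{if $k$ is even},\\[2pt] \min_{[\tau_k;t]}f+c/2&\text{if $k$ is odd},\end{cases}
\end{equation}
where $\tau_{k+1}$ is the first $t>\tau_k$ at which $f(t)$ is at distance $c$ from this running extremum ($\tau_{k+1}:=\infty$ if there is none). The two formulas agree at $\tau_{k+1}$. Since $f$ is uniformly continuous, only finitely many $\tau_k$ are finite. Thus $y$ is continuous and piecewise monotone, and
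\[
u:=\frac2c(f-y)\quad\text{satisfies}\quad|u|\le1,\qquad u(\tau_k)=(-1)^k .
\]
Write $y=y(0)+v^+-v^-$, where $v^+(t)$ and $v^-(t)$ are the total increase and the total decrease of $y$ on $[0;t]$. A running extremum moves only when it is attained, so
\begin{equation}\label{eq:support}
\mathrm{d}v^+\text{ is carried by }\{u=1\},\qquad \mathrm{d}v^-\text{ is carried by }\{u=-1\}.
\end{equation}

\begin{lem}\label{lem:path}
For every $t\in[0;T]$, the three differences
\[
v^+(t)-\UTV^c(f,t),\qquad v^-(t)-\DTV^c(f,t),\qquad v^+(t)+v^-(t)-\TV^c(f,t)
\]
belong to $[0;c]$.
\end{lem}

\begin{proof}
Since $|f-y|\le c/2$, for $r<s$ we have $\phi_c\big(\pm(f(s)-f(r))\big)\le v^\pm(s)-v^\pm(r)$. Summing over a partition shows that the differences are nonnegative.

For the upper bound, take $k$ with $\tau_k\le t$. Let $w_k$ be the variation of $y$ on $[\tau_k;\tau_{k+1}\wedge t]$, and let $s_k$ be the last time in this interval at which $u=(-1)^k$. Then $0\le s_0<s_1<\cdots$, and $y$ is constant on $[s_k;\tau_{k+1}\wedge t]$. From $f=y+cu/2$ we get
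\[
f(s_0)-f(0)=w_0,\qquad(-1)^k\big(f(s_k)-f(s_{k-1})\big)=w_k+c\quad(k\ge1).
\]
So the partition $0,s_0,s_1,\dots$ collects each $w_k$ with $k\ge1$ in full and loses at most $c$ on $w_0$. (If $s_0=0$, then $w_0=0$ and the first interval is omitted.) Summing over even $k$, odd $k$ and all $k$ gives the three bounds.
\end{proof}

\subsection{It\^o's formula}

Apply this construction to the paths of $X$, and denote the results by $Y,U,V^\pm$. They depend on $c$, which we show only when needed. The $\tau_k$ are stopping times, so these processes are continuous and adapted. Hence $U$ is a semimartingale, with
\[
\mathrm{d}U=\frac2c\big(\mathrm{d}X-\mathrm{d}V^++\mathrm{d}V^-\big),\qquad\mathrm{d}\qv U=\frac4{c^2}\dd\qv X,\qquad U_0=1.
\]
Let $g$ be a polynomial with $|g|\le1$ on $[-1;1]$. It\^o's formula for a primitive of $g$, multiplied by $c/2$ and combined with \eqref{eq:support}, reads
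\begin{equation}\label{eq:ito}
g(1)V^+_t-g(-1)V^-_t=\frac1c\int_0^tg'(U)\dd\qv X+\int_0^tg(U)\dd X+\frac c2\int_{U_t}^1g(x)\dd x .
\end{equation}
The last term is at most $c$ in absolute value.

\begin{lem}\label{lem:rep}
Let $I^c_t:=\int_0^tU\dd X$. Almost surely, every coordinate of $\Delta^c-\big(\tfrac12I^c,\tfrac12I^c,I^c\big)$ is bounded by $2c$ on $[0;T]$.
\end{lem}

\begin{proof}
Take $g(x)=(x+1)/2$, $g(x)=(x-1)/2$ and $g(x)=x$ in \eqref{eq:ito}. The left-hand side becomes $V^+_t$, $V^-_t$ and $V^+_t+V^-_t$, respectively. Now apply Lemma \ref{lem:path}.
\end{proof}

\section{Proof of Theorem \ref{thm:CLT}}\label{sec:CLT}

It remains to find the limit of $I^c$. We write $\to^{p}$ for convergence in probability, uniformly on $[0;T]$, as $c\searrow0$. We use three textbook facts.

\begin{itemize}
\item \emph{Dominated convergence} \cite[Theorem IV.2.12]{RY}. If $H^c$ are continuous adapted processes with $|H^c|\le c$, then $\int_0^\cdot H^c\dd X\to^p0$.
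\item \emph{Dambis--Dubins--Schwarz} \cite[Theorem V.1.6]{RY}. Let $N$ be a continuous local martingale with $N_0=0$ and $\qv N_\infty=\infty$, and let $\theta_s:=\inf\{t:\qv N_t>s\}$. Then $\beta_s:=N_{\theta_s}$ is a Brownian motion and $N_t=\beta_{\qv N_t}$.
\item \emph{Girsanov} \cite[Theorem III.3.11]{JS}. Let $\QQ=\xi\cdot\PP$ be a probability measure with $\xi$ bounded away from $0$ and $\infty$. Put $\xi_t:=\E(\xi|\F_t)$ and $C:=\int_0^\cdot\xi_{s-}^{-1}\dd\qv{\xi,M}_s$. Then $M-C$ is a continuous $\QQ$-local martingale with quadratic variation $\qv M=\qv X$. By the Kunita--Watanabe inequality, $\mathrm{d}C\ll\mathrm{d}\qv X$.
\end{itemize}

The next two lemmas need no assumption on $A$.

\subsection{Averaging}

\begin{lem}\label{lem:avg}
\textup{(a)} We have $\int_0^\cdot U^2\dd\qv X\to^p\qv X/3$.

\textup{(b)} If $C$ is a continuous process of finite variation and $\mathrm{d}C\ll\mathrm{d}\qv X$ almost surely, then $\int_0^\cdot U\dd C\to^p0$.
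\end{lem}

\begin{proof}
If $g(1)=g(-1)=0$, then \eqref{eq:ito} and dominated convergence give
\[
\Big|\int_0^\cdot g'(U)\dd\qv X\Big|\le\Big|\int_0^\cdot c\,g(U)\dd X\Big|+c^2\to^p0 .
\]
The choice $g(x)=x-x^3$ proves (a). The choice $g(x)=1-x^2$ proves (b) for $C=\qv X$.

Now let $C$ be general. Every sequence $c_n\searrow0$ has a subsequence along which, almost surely, $\int_0^\cdot U\dd\qv X\to0$ uniformly. Fix such a sample point and write $\mathrm{d}C=h\dd\qv X$ with $h\in L^1(\mathrm{d}\qv X)$. Along the subsequence, $\int_0^\cdot U\tilde h\dd\qv X\to0$ uniformly for every step function $\tilde h$. Since $|U|\le1$,
\[
\limsup\ \sup_{t\le T}\Big|\int_0^tU\dd C\Big|\le\int_0^T|h-\tilde h|\dd\qv X .
\]
Step functions are dense in $L^1(\mathrm{d}\qv X)$, so the left-hand side vanishes. This proves (b).
\end{proof}

\subsection{The martingale part}

\begin{lem}\label{lem:mart}
We have $\big(X,\int_0^\cdot U\dd M\big)\to^d(X,2\tilde M)$ in $\mathcal C([0;T],\R)^2$, as $c\searrow0$.
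\end{lem}

\begin{proof}
Enlarge the space by a Brownian motion $W'$ independent of $\F_T$, and for $t>T$ use the filtration generated by $\F_T$ and $W'_{\cdot-T}$. The local martingale
\[
N^c_t:=\int_0^{t\wedge T}U\dd M+W'_{(t-T)\vee0},\qquad t\ge0,
\]
has $\qv{N^c}_\infty=\infty$. Let $\theta^c$ and $\beta^c$ be its Dambis--Dubins--Schwarz time change and Brownian motion. We claim that $\beta^c$ becomes independent of $\F_T$, in the sense that
\begin{equation}\label{eq:mix}
\E\big(\xi F(\beta^c)\big)\to\E\xi\cdot\E F(B)
\end{equation}
for every bounded $\F_T$-measurable $\xi$ and every bounded continuous $F$ on $\mathcal C([0;\infty),\R)$.

By linearity we may assume that $\xi\ge1/2$ and $\E\xi=1$. Let $\QQ:=\xi\cdot\PP$, and let $C$ be as in Girsanov's theorem. Under $\QQ$, the process $W'$ is still a Brownian motion independent of $\F_T$. Hence $N^c-\int_0^{\cdot\wedge T}U\dd C$ is a $\QQ$-local martingale with quadratic variation $\qv{N^c}$, and so
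\[
\beta^c_s-\int_0^{\theta^c_s\wedge T}U\dd C,\qquad s\ge0,
\]
is a $\QQ$-Brownian motion. By Lemma \ref{lem:avg}(b) the integral tends to $0$ uniformly in $s$, in $\PP$-probability and therefore in $\QQ$-probability. Thus the $\QQ$-law of $\beta^c$ tends to the Wiener measure, which is \eqref{eq:mix}.

The triples $(X,\qv X,\beta^c)$ are tight, because their marginal laws do not depend on $c$. Taking for $\xi$ bounded continuous functions of $(X,\qv X)$ in \eqref{eq:mix}, we see that they converge in law to $(X,\qv X,B)$. By Lemma \ref{lem:avg}(a), $\qv{N^c}\to^p\qv X/3$, so
\[
(X,\qv{N^c},\beta^c)\to^d(X,\qv X/3,B).
\]
Composition of continuous functions is continuous under locally uniform convergence. Therefore, on $[0;T]$,
\[
\Big(X,\int_0^\cdot U\dd M\Big)=\big(X,\beta^c_{\qv{N^c}}\big)\to^d\big(X,B_{\qv X/3}\big).
\]
By Brownian scaling, the limit has the law of $(X,3^{-1/2}B_{\qv X})=(X,2\tilde M)$.
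\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
We have $I^c=\int_0^\cdot U\dd M+\int_0^\cdot U\dd A$. The second integral tends to $0$ by Lemma \ref{lem:avg}(b). Hence $(X,I^c)\to^d(X,2\tilde M)$ by Lemma \ref{lem:mart}, and Lemma \ref{lem:rep} gives the theorem.
\end{proof}

\begin{rem}\label{rem:stable}
Since $\xi$ in \eqref{eq:mix} is arbitrary, the same proof works when any $\F_T$-measurable random element of a Polish space is adjoined to $X$. In other words, the convergence in Lemma \ref{lem:mart} and Theorem \ref{thm:CLT} is stable.
\end{rem}

\section{Proof of Theorem \ref{thm:LLN}}\label{sec:LLN}

Let $\rho$ be the first time at which $\qv X$ reaches a given level $L$, with $\rho:=T$ if there is none. By Doob's inequality,
\[
\E\sum_{n\ge1}\sup_{t\le\rho}\Big|\frac1n\int_0^tU^{1/n}\dd M\Big|^2\le4L\sum_{n\ge1}n^{-2}<\infty .
\]
Almost surely $\rho=T$ for all large $L$. Also, $|\int_0^tU\dd A|$ is bounded by the total variation of $A$. Hence $n^{-1}I^{1/n}\to0$ uniformly, almost surely, and Lemma \ref{lem:rep} proves the theorem along $c=1/n$.

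The truncated variation is nonincreasing in $c$, so for $1/(n+1)\le c\le1/n$
\[
\frac1{n+1}\TV^{1/n}(X,t)\le c\,\TV^c(X,t)\le\frac1n\TV^{1/(n+1)}(X,t).
\]
The same bounds hold for $\UTV^c$ and $\DTV^c$, and the theorem follows.\qed

\section{Proof of Theorem \ref{thm:deg}}\label{sec:deg}

By Lemmas \ref{lem:rep} and \ref{lem:mart} and Remark \ref{rem:stable}, it suffices to show that $\int_0^\cdot U\dd A\to^p K$. The part $\mu(X)1_{\{\sigma(X)\ne0\}}\dd t$ of $\mathrm{d}A$ contributes nothing, by Lemma \ref{lem:avg}(b). Put $Z_\pm:=\{x:\sigma(x)=0,\ \pm\mu(x)>0\}$. By Lebesgue's dominated convergence theorem, it is enough to prove that almost surely, for every $t\in(0;T]$,
\begin{equation}\label{eq:sign}
X_t\in Z_\pm\quad\Longrightarrow\quad U^c_t=\pm1\ \text{ for all sufficiently small }c .
\end{equation}

First we show that a point $a\in Z_+$ can be crossed only upwards. Since the coefficients are Lipschitz, we may write $\sigma(X)=p\,(X-a)$ and $\mu(X)=\mu(a)+q\,(X-a)$ with bounded predictable processes $p,q$. Let $\mathcal E>0$ be the stochastic exponential of $\int_0^\cdot p\dd W+\int_0^\cdot q\dd s$. By It\^o's formula,
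\[
\mathrm{d}\big((X-a)/\mathcal E\big)=\big(\mu(a)/\mathcal E\big)\dd t,
\]
so $(X-a)/\mathcal E$ is strictly increasing. Thus, almost surely,
\begin{equation}\label{eq:barrier}
X_s\ge a\quad\Longrightarrow\quad X_t>a\ \text{ for all }t>s .
\end{equation}

Let $D$ be a countable dense subset of $Z_+$ which contains the (countably many) points of $Z_+$ that are isolated from the right. Almost surely, \eqref{eq:barrier} holds for all $a\in D$. If $X_t\in Z_+$ and $X_s>X_t$ for some $s<t$, then $[X_t;X_s)$ contains a point of $D$, which contradicts \eqref{eq:barrier}. Hence $X_t\in Z_+$ implies $X_t=\max_{[0;t]}X$.

By symmetry, $X_t\in Z_-$ implies $X_t=\min_{[0;t]}X$. In this case we also have $X_t<0$ when $t>0$. Otherwise $X_t=0\in Z_-$, which is excluded by the mirror image of \eqref{eq:barrier} with $a=0$ and $s=0$.

Finally, \eqref{eq:y} and induction on $k$ give
\[
\min\Big\{-\frac c2,\ \min_{[0;t]}X+\frac c2\Big\}\le Y_t\le\max_{[0;t]}X-\frac c2 .
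\]
So $U_t=1$ whenever $X_t=\max_{[0;t]}X$, and $U_t=-1$ whenever $X_t=\min_{[0;t]}X\le-c$. This proves \eqref{eq:sign}.\qed

\begin{thebibliography}{10}

\bibitem{CF}
J.~Cai and M.~Fukasawa.
Asymptotic replication with modified volatility under small transaction costs.
\emph{Finance Stoch.}, 20, 2016. arXiv:1408.5677.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev.
\emph{Limit Theorems for Stochastic Processes}.
Springer, second edition, 2003.

\bibitem{L08}
R.~\L{}ochowski.
On truncated variation of Brownian motion with drift.
\emph{Bull. Pol. Acad. Sci. Math.}, 56:267--281, 2008.

\bibitem{L12}
R.~M. \L{}ochowski.
Pathwise stochastic integration with finite variation processes uniformly approximating c\`adl\`ag processes.
arXiv:1211.3868.

\bibitem{L19}
R.~M. \L{}ochowski.
Quadratic variation of a c\`adl\`ag semimartingale as a.s. limit of the normalized truncated variations.
arXiv:1708.00732.

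\bibitem{LG}
R.~M. \L{}ochowski and R.~Ghomrasni.
Integral and local limit theorems for level crossings of diffusions and the Skorohod problem.
\emph{Electron. J. Probab.}, 19(10):1--33, 2014.

\bibitem{LM}
R.~M. \L{}ochowski and P.~Mi\l{}o\'s.
On truncated variation, upward truncated variation and downward truncated variation for diffusions.
\emph{Stochastic Process. Appl.}, 123:446--474, 2013. arXiv:1109.0043.

\bibitem{Mi}
P.~Mi\l{}o\'s.
Exact representation of truncated variation of Brownian motion.
arXiv:1311.2415.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\bibitem{Ro}
H.~Rootz\'en.
Limit distributions for the error in approximations of stochastic integrals.
\emph{Ann. Probab.}, 8:241--251, 1980.

\end{thebibliography}

\end{document}
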